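\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Efficient Auctions with False Names and Bidding Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
No efficient combinatorial auction makes it a dominant strategy to bid truthfully under a single name. We settle the Bayesian version of this problem for independent and identically distributed private values. If the number of bidders is Poisson, then for arbitrary package valuations there is an efficient, ex post individually rational auction that earns the Vickrey expected revenue and that no bidder or bidding ring can profitably manipulate, however many names it uses. The auction sometimes pays bidders, and in general this cannot be avoided. For every other distribution of the number of bidders, efficiency remains compatible with immunity to false names, but it may require arbitrarily large transfers.

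\section{Introduction}

The Vickrey--Clarke--Groves (VCG) auction allocates goods efficiently by charging each bidder for the harm she causes to the others. This presumes that each bid comes from a separate economic interest. When goods are complements, a bidder can lower her payment by dividing her bid among several names, and losing bidders can turn themselves into winners by bidding in concert \citep{am06}.

These manipulations matter wherever the seller cannot tell who stands behind a bid. A firm may bid through affiliates, an online account costs almost nothing to open, and a blockchain auction has no list of participants at all. \citet{ysm04} showed that changing the rules does not help if truthful bidding must be a dominant strategy: no efficient combinatorial auction is false-name-proof in that sense. Under some further conditions, a false-name-proof auction of $k$ goods guarantees at most a fraction $2/(k+1)$ of the optimal surplus \citep{iwasaki10}.

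A manipulation that pays against one set of rival bids may be costly against another. We therefore ask whether the impossibility survives when bidders know only the distribution of their rivals' number and valuations. \citet{glt20} began the Bayesian study of false names in the VCG auction. They found priors under which it resists false names and priors under which it does not, already with two identical goods. To our knowledge, it has remained open whether \emph{some} efficient auction resists them for every prior. We show that the answer is yes if the seller may pay bidders. It is no if every payment must lie between zero and the amount bid for the package won.

An example shows how our auction works. There are two goods. Every rival values the pair at $1$ and a single good at $0$, and the number of rivals is Poisson with mean $\lambda$. Let $\pi=1-e^{-\lambda}$ be the probability that there is at least one rival. A bidder who values the pair at $2$ pays $\pi$ on average if she bids truthfully in the VCG auction. If she bids $1$ for each good under two names, she wins both and pays nothing, because each of her bids is credited with the whole gain from displacing the rivals.

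In our auction, each name pays what it bid for the goods it wins and receives a rebate. To compute a name's rebate, the seller draws $s$ uniformly from $[0,1]$, keeps each of the other bids with probability $s$, and adds a Poisson number of simulated rivals with mean $(1-s)\lambda$. The rebate is the name's expected contribution to surplus in this artificial market. From the bidder's point of view, the artificial market contains a rival with probability $\pi$, whatever the value of $s$. A truthful bid thus earns an expected rebate of $2-\pi$. If she splits her bid, each half finds the other in its artificial market with probability $\frac12$, and so earns $(1-\pi)+\frac{\pi}{2}$. The total is again $2-\pi$.

Theorem~\ref{T1} shows that this construction works for all goods and valuations when the number of bidders is Poisson. It also defeats every ring whose members share their information, reallocate goods, make side payments, and submit any number of bids. The auction is ex post individually rational, no bidder pays or receives more than her bid for the set of all goods, and expected revenue equals that of the VCG auction. The seller may, however, lose money at some bid profiles. Theorem~\ref{T2} gives a second auction with the same incentive properties in which he never does, and in which participation is individually rational in expectation.

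Theorem~\ref{T3} shows that payments to bidders cannot be dispensed with. In a Poisson market with two goods, no efficient and ex post individually rational auction with nonnegative payments resists false names. Theorem~\ref{T4} covers all distributions of the number of bidders. An efficient, ex post individually rational auction that resists false names always exists, but its transfers cannot be bounded by any fixed multiple of the bidders' values.

The proof of Theorem~\ref{T1} rests on the fact that resampling leaves the distribution of honest bids unchanged while it thins out the bids of a manipulator. Each of her names is therefore rewarded only for what it adds to a random subset of her other names. The rewards telescope to her expected contribution to surplus, although the seller never learns which bids are hers.

Our paper contributes to the literature on false-name bidding. Outside dominant strategies, that literature has obtained approximate efficiency for restricted valuations \citep{av14}, exact efficiency for particular priors \citep{glt20}, and exact efficiency when bidders follow a non-Bayesian refinement of maxmin behavior \citep{gt23}. \citet{pan24} show that Bayesian incentives enlarge the set of false-name-proof mechanisms for a single good, and \citet{zeng25} studies fictitious identities in single-good auctions with a random number of buyers. Core-selecting auctions limit the gains from false names \citep{dm08}, but they generally fail to produce core outcomes in Bayesian equilibrium \citep{gl16}.

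The closest work on collusion is \citet{safronov18}, who builds on the expected externality mechanism of \citet{agv79}; see also \citet{cr85}. He pays agents Shapley values so that every coalition bears its expected externality. We use the same principle, and Theorem~\ref{T2} uses his transfers as one ingredient. In his model, as in the collusion-proof mechanisms of \citet{ck06}, the set of agents is known, so nobody can create identities. Neither construction guarantees ex post individual rationality.

\section{The Baseline Model}\label{model}

A seller owns a finite set of goods $G$, which are worth nothing to him. A \emph{valuation} is a function $v:2^G\to\mathbb{R}_+$ that is nondecreasing and has $v(\emptyset)=0$. Let $V$ be the set of all valuations. Bidders are risk neutral and have quasilinear utility.

A \emph{profile} $b=(b_1,\dots,b_n)$ is a finite, possibly empty, list of valuations. We write $b+b'$ for the concatenation of two profiles, $b_T$ for the sublist indexed by $T$, and $b_{-i}$ for the list without its $i$th entry. The maximal surplus is
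\[
W(b)=\max\Big\{\sum_{i=1}^n b_i(x_i): x_1,\dots,x_n\subseteq G \text{ are disjoint}\Big\},\qquad W(\emptyset)=0.
\]
The \emph{contribution} of a valuation $v$ to a profile $b$ is $D(v,b)=W(v+b)-W(b)$. It satisfies $0\le D(v,b)\le v(G)$.

The number of bidders has distribution $\bar q$. Given this number, valuations are drawn independently from a distribution $F$ on $V$. Each bidder observes only her own valuation. She therefore believes that her number of rivals $M$ has distribution $q(m)\propto(m+1)\bar q(m+1)$, as in \citet{mm87}. We take $q$ as the primitive and write $\eta$ for the random profile of her rivals' valuations.

An \emph{auction} assigns to each profile of bids $b$ a possibly random list of disjoint bundles $x_i$ and payments $p_i\in\mathbb{R}$. It is measurable and anonymous, so permuting the bids permutes the distribution of outcomes. We require the payments of any fixed list of bids against $\eta$ to be integrable. An auction is \emph{efficient} if $\sum_i b_i(x_i)=W(b)$ at every profile. It is \emph{ex post individually rational} if $p_i\le b_i(x_i)$ always. It has \emph{no deficit} if $\sum_i p_i\ge0$ always, and \emph{no subsidies} if $p_i\ge0$ always.

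A \emph{ring} is a group of bidders, described by the profile $c=(v_1,\dots,v_j)$ of their valuations. Its members know each other's valuations, maximize their total payoff, and can redistribute what they win. The ring thus values a bundle $X$ at $v_c(X)$, the maximal surplus from dividing $X$ among its members. Note that $v_c\in V$, and that a single bidder is a ring of size one. A ring may submit any profile $b=(b_1,\dots,b_k)$ with $k\ge0$, and all its bids are binding. If the outsiders bid truthfully, its expected payoff is
\[
\Pi(c,b)=\E\Big[v_c\Big(\bigcup_{i=1}^k x_i(b+\eta)\Big)-\sum_{i=1}^k p_i(b+\eta)\Big].
\]

The market is \emph{Poisson} if $\bar q$ is a Poisson distribution with mean $\lambda>0$. A group of $j$ bidders then assigns to the event that there are $m$ outsiders a probability proportional to $\binom{m+j}{j}\bar q(m+j)$, and hence to $\lambda^m/m!$. So $q=\bar q$, and rings of all sizes hold the same belief about $\eta$. This is the environmental equivalence property of \citet{myerson98}. We consider rings with more than one member only in Poisson markets.

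\begin{Definition}
An auction is \textup{false-name-proof} if $\Pi(v,v)\ge\Pi(v,b)$ for every $v\in V$ and every profile $b$. In a Poisson market, it is \textup{ring-proof} if $\Pi(c,c)\ge\Pi(c,b)$ for every ring $c$ and every profile $b$.
\end{Definition}

Ring-proofness implies false-name-proofness. The latter implies Bayesian incentive compatibility and, because $b$ may be empty, interim individual rationality.

\section{Analysis}

We first reduce the design problem to a condition on expected rebates. We then construct auctions that meet it and identify the transfers that they need.

\subsection{Assumptions \& Preliminaries}

The following assumption is maintained throughout. It places no restriction on complementarities.

\begin{Assumption}
The distribution $q$ has a finite mean, and $\int v(G)\,dF(v)<\infty$.
\end{Assumption}

The expected contribution of a profile $b$ is
\[
U(b)=\E\big[W(b+\eta)-W(\eta)\big].
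\]
For a single valuation $v$, this is the interim payoff from truthful bidding in the VCG auction. The \emph{Vickrey revenue} is the expected revenue of that auction when everyone bids truthfully under one name.

In any auction, define the \emph{rebate} of bid $i$ as $r_i=b_i(x_i)-p_i$. Ex post individual rationality means that rebates are nonnegative. The expected total rebate of a profile $b=(b_1,\dots,b_k)$ is
\[
R(b)=\E\sum_{i=1}^k r_i(b+\eta).
\]

\begin{Proposition}\label{P1}
Consider an efficient auction.
\begin{enumerate}
\item If it is false-name-proof, then there is $u_0\ge0$ such that $\Pi(v,v)=U(v)+u_0$ for every $v\in V$. Its expected revenue is at most the Vickrey revenue, with equality when $u_0=0$.
\item If $R(b)\le U(b)$ for every profile $b$, with equality when $b$ is a single bid, then it is false-name-proof and $u_0=0$. If the market is Poisson and $R(b)=U(b)$ for every $b$, then it is ring-proof.
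\end{enumerate}
\end{Proposition}

The proof is in Appendix~\ref{AP1}. The first statement is the familiar payoff equivalence property \citep{holmstrom79,williams99}. The second is the argument of \citet{groves73} applied to a group of bids. What makes its condition hard to meet is that it must hold for all groups at once, since the seller does not know which bids belong together.

All the auctions that we construct choose uniformly among the efficient allocations. It is therefore enough to specify their rebates.

\subsection{Main Results}

For a profile $b$ and $s\in[0,1]$, let $b^{[s]}$ be the random profile that retains each entry of $b$ independently with probability $s$. Let $\zeta_\mu$ be an independent profile consisting of a Poisson number, with mean $\mu$, of independent draws from $F$. The \emph{resampling auction} pays the rebates
\begin{equation}\label{rebate}
r_i(b)=\int_0^1\E\, D\big(b_i,\;(b_{-i})^{[s]}+\zeta_{(1-s)\lambda}\big)\,ds .
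\end{equation}
At $s=1$ the integrand is the VCG rebate, and at $s=0$ it is the interim VCG payoff $U(b_i)$.

\begin{Theorem}\label{T1}
In every Poisson market, the resampling auction is efficient, ring-proof, and ex post individually rational. It earns the Vickrey revenue, and its payments satisfy $|p_i|\le b_i(G)$.
\end{Theorem}

The proof is in Appendix~\ref{AT1}. It shows that the expected rebates of the bids in a profile $b$ are their \citet{shapley53} values in the game $T\mapsto U(b_T)$, so they add up to $U(b)$.\footnote{The integral over $s$ is the diagonal formula for the Shapley value \citep{owen72}. Thinning a Poisson process and replenishing it is the operation that appears in Mehler's formula; see \citet{lp17}.} By Proposition~\ref{P1}, no efficient false-name-proof auction earns more. Thus false names and rings cost the seller neither surplus nor expected revenue.

The resampling auction guarantees the seller a nonnegative revenue only in expectation. A seller who cannot cover a loss can use a different auction.

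\begin{Theorem}\label{T2}
In every Poisson market, there is an efficient, ring-proof auction that has no deficit and earns the Vickrey revenue. Its realized revenue depends only on the number of bids, and a truthful bidder never loses more than $\int v(G)\,dF(v)$.
\end{Theorem}

The proof is in Appendix~\ref{AT2}. When $n$ bids arrive, the auction uses the Shapley transfers of \citet{safronov18} for $n$ agents. These deter a ring that cannot change its number of bids. We add an equal payment $a_n$ to every bid, chosen so that the ring is also indifferent about how many names to use. The main step is to show that the seller can always afford these payments.

Both auctions may pay some bidders. The next result shows that this cannot be avoided under ex post individual rationality, even if there are no rings.

\begin{Theorem}\label{T3}
There is a Poisson market with two goods in which no efficient, false-name-proof, ex post individually rational auction has no subsidies.
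\end{Theorem}

For auctions with $0\le p_i\le b_i(x_i)$, Theorem~\ref{T3} extends the impossibility of \citet{ysm04} from dominant strategies to Bayesian incentives. The proof, in Appendix~\ref{AT3}, uses a market in which bidders for a single good are rare. Such a bidder usually wins only when a bidder for the other good is also present. Payoff equivalence fixes her expected payment, so the seller can charge her substantially more in that event only by paying her in other events. Without subsidies, a package bidder gains by posing as two such bidders.

Our last theorem drops the Poisson assumption.

\begin{Theorem}\label{T4}\leavevmode
\begin{enumerate}
\item For every $G$, $F$, and $q$, there is an efficient, false-name-proof, ex post individually rational auction that earns the Vickrey revenue.
\item For every $K>0$, there are $G$, $q$, and a distribution $F$ concentrated on one valuation $v$ with $v(G)\le2$, such that the following holds. In every efficient, false-name-proof auction, there is a profile of bids all equal to $v$ at which the expected payment of a bid exceeds $K$ in absolute value. Moreover, no such auction is ex post individually rational and has no deficit.
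\end{enumerate}
\end{Theorem}

The proof is in Appendix~\ref{AT4}. For the first statement, the seller pays rebates only when the number of bids is as small as possible, an event that a bidder rules out by using a second name. If this event is unlikely, the rebates are large, as are the side bets of \citet{cm88}. For the second statement, we spread the number of rivals uniformly over a long range of even integers, so that two extra bids are hard to detect. Summed over this range, the changes in rebates that the extra bids cause telescope to two boundary terms, and one of these must be large.\footnote{\citet[Lemma 1]{dfp26} use a telescoping sum over a uniformly distributed hidden capacity, together with bounded payoffs, to limit what a sender can attain in a persuasion game. Our argument is of the same kind. \citet{pan24} sum ex post false-name constraints over the number of bidders.}

\section{Discussion}

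We comment on computation, on the seller's budget, and on the scope of the results.

\paragraph{Computing the Rebates:}
The seller need not evaluate the expectation in \eqref{rebate}. For each bid, he can draw $s$ and the artificial market once, after bidding has closed, and pay the realized contribution. This leaves $R$ unchanged and keeps each rebate in $[0,b_i(G)]$, so Theorem~\ref{T1} continues to hold. With $n$ bids, the auction then requires $2n+1$ surplus maximizations, knowledge of $\lambda$, and the ability to sample from $F$.

\paragraph{Ex Post Participation \textit{vs} No Deficit:}
Suppose that all bids, and all valuations in the support of $F$, treat the goods as substitutes. Then adding bids to a profile lowers every contribution to it \citep{am02}. Deleting the simulated bids from \eqref{rebate} can therefore only raise the rebates. By \eqref{telescope} below, with $e=\emptyset$, the raised rebates add up to $W(b)$. In this case the resampling auction is ex post individually rational and also runs no deficit. For arbitrary valuations, Theorems~\ref{T1} and~\ref{T2} deliver these two properties separately. We do not know whether they can always be combined in a Poisson market. By Theorem~\ref{T4}, they cannot always be combined in other markets.

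\paragraph{Other Distributions of the Number of Bidders:}
The proof of Theorem~\ref{T1} uses only one property of $q$: after thinning by any factor $s$, the original distribution can be restored by adding an independent number of rivals. Such distributions are called discrete self-decomposable \citep{sv79}. They include the geometric and negative binomial distributions. For any of them, replacing $\zeta_{(1-s)\lambda}$ by the restoring sample gives an efficient, false-name-proof, ex post individually rational auction with $|p_i|\le b_i(G)$.

\paragraph{What the Auctions Require:}
The seller must know the prior and commit to the rules, and bidders must not observe the outside bids before choosing their own. We do not address manipulations by the seller, or bidders who abandon some of their names after seeing the outcome \citep{gc10}. Our results also do not assert that the truthful equilibrium is unique.

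\section{Conclusion}

The conflict between efficiency and immunity to false names disappears under Bayesian incentives, provided that the seller may pay bidders. In a Poisson market, it suffices to measure each bid's contribution against a partly resampled set of competitors. The resulting auction also resists every bidding ring, never leaves a truthful bidder with a loss, and earns the Vickrey revenue. If every payment must instead lie between zero and the amount bid for the package won, the impossibility persists, even with two goods.

\appendix

\section{Proof of Proposition \ref{P1}}\label{AP1}

\paragraph{Statement 1:}
Fix $v\in V$. For $t\in[0,1]$, let $y(t)=\E[v(x_1(tv+\eta))]$ be the expected value under $v$ of the bundle won by the bid $tv$. Let $f(t)=\Pi(tv,tv)$ and $g(t)=U(tv)$. A bidder with valuation $t'v$ can bid $tv$, so
\[
f(t')\ge f(t)+(t'-t)y(t).
\]
The allocation chosen at $tv+\eta$ is efficient there and feasible at $t'v+\eta$, so $g$ satisfies the same inequality. Exchanging $t$ and $t'$ shows that, for $t<t'$, both $f(t')-f(t)$ and $g(t')-g(t)$ lie between $(t'-t)y(t)$ and $(t'-t)y(t')$. Summing over a grid of mesh $1/N$ gives
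\[
\big|f(1)-f(0)-g(1)+g(0)\big|\le\frac{y(1)-y(0)}{N}\le\frac{v(G)}{N}.
\]
Let $N\to\infty$. Since $g(0)=0$, we obtain $\Pi(v,v)=U(v)+u_0$, where $u_0=\Pi(0,0)$ is the payoff of the zero valuation. We have $u_0\ge0$ because a bidder may submit no bid.

Expected revenue is expected surplus less the expected sum of the bidders' payoffs. It therefore equals the Vickrey revenue less $u_0$ times the expected number of bidders.

\paragraph{Statement 2:}
Suppose a ring $c$ submits $b=(b_1,\dots,b_k)$. Fix a realization of $\eta$ and of the outcome. Let $X=\bigcup_{i\le k}x_i$, and let $Y$ be the outsiders' total value for their bundles. Efficiency and feasibility give, respectively,
\[
\sum_{i\le k}b_i(x_i)+Y=W(b+\eta)\qquad\text{and}\qquad v_c(X)+Y\le W(c+\eta).
\]
The ring's payoff is $v_c(X)-\sum_{i\le k}b_i(x_i)+\sum_{i\le k}r_i$. Taking expectations yields
\[
\Pi(c,b)\le U(c)-U(b)+R(b)\le U(c).
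\]
If $b=c$, then $v_c(X)\ge\sum_{i\le k}b_i(x_i)$, so $\Pi(c,c)\ge R(c)$. Hence, whenever $R(c)=U(c)$, truthful bidding attains the upper bound $U(c)$. Applying this to single bidders, and then to all rings, proves the two claims. \qed

\section{Proof of Theorem \ref{T1}}\label{AT1}

We begin with an identity. For all profiles $b=(b_1,\dots,b_k)$ and $e$,
\begin{equation}\label{telescope}
\sum_{i=1}^k\int_0^1\E\,D\big(b_i,(b_{-i})^{[s]}+e\big)\,ds=W(b+e)-W(e).
\end{equation}
To see this, draw $\tau_1,\dots,\tau_k$ independently and uniformly from $[0,1]$, and let $T_i=\{j:\tau_j<\tau_i\}$. Conditional on $\tau_i=s$, the profile $b_{T_i}$ is distributed as $(b_{-i})^{[s]}$. The left side of \eqref{telescope} is therefore $\E\sum_iD(b_i,b_{T_i}+e)$. The $\tau_i$ are almost surely distinct, and this sum, taken in increasing order of $\tau_i$, telescopes to the right side.

Now let the profile $b$ be submitted against $\eta$. Fix $i\le k$ and $s\in[0,1]$. The artificial market used for bid $i$ in \eqref{rebate} is
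\[
(b_{-i})^{[s]}+\eta^{[s]}+\zeta_{(1-s)\lambda},
\]
and its three parts are independent. The profile $\eta^{[s]}$ consists of a Poisson number, with mean $s\lambda$, of independent draws from $F$. Hence $\eta^{[s]}+\zeta_{(1-s)\lambda}$ has the same distribution as $\eta$. The integrand in \eqref{rebate} is bounded, so Fubini's theorem gives
\[
\E\,r_i(b+\eta)=\int_0^1\E\,D\big(b_i,(b_{-i})^{[s]}+\eta\big)\,ds .
\]
Sum over $i$ and apply \eqref{telescope} with $e=\eta$. This yields $R(b)=U(b)$. By Proposition~\ref{P1}, the auction is ring-proof and earns the Vickrey revenue.

Finally, $0\le r_i\le b_i(G)$ because every contribution of $b_i$ lies in this interval. The auction is thus ex post individually rational, and $p_i=b_i(x_i)-r_i\in[-b_i(G),b_i(G)]$. \qed

\section{Proof of Theorem \ref{T2}}\label{AT2}

Let $\xi_n$ be a profile of $n$ independent draws from $F$. Let $w_n=\E W(\xi_n)$ and $\bar w=\E w_M=\E W(\eta)$. The sequence $w_n$ is nondecreasing, with $w_0=0$ and $w_1=\int v(G)\,dF(v)$. For $n\ge1$, define
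\[
a_n=\frac{1}{nq(n)}\sum_{j\ge n}q(j)(w_j-\bar w).
\]

\begin{Lemma}\label{L1}
For all $n\ge1$ and $k\ge1$,
\[
0\le a_n\le\frac{w_n}{n}\le w_1\qquad\text{and}\qquad k\,\E a_{M+k}=\E w_{M+k}-\bar w .
\]
\end{Lemma}

\begin{proof}
Take an efficient allocation for a profile $b$ of $n$ bids. Deleting bid $i$ leaves a feasible allocation, so $W(b_{-i})\ge W(b)-b_i(x_i)$. Summing over $i$ gives $\sum_iW(b_{-i})\ge(n-1)W(b)$. Taking $b=\xi_n$ shows that $nw_{n-1}\ge(n-1)w_n$. Thus $z_m=w_{m+1}/(m+1)$ is nonincreasing in $m\ge0$, and $w_n/n\le w_1$.

Since $w_j$ is nondecreasing, $\E[w_M\mid M\ge n]\ge\bar w$, and so $a_n\ge0$. Since $(n+1)q(n+1)=\lambda q(n)$, the definition of $a_n$ implies
\begin{equation}\label{recursion}
na_n-\lambda a_{n+1}=w_n-\bar w .
\end{equation}
For $j\ge1$ we have $q(j)w_j=\lambda q(j-1)z_{j-1}$. In particular, $\bar w=\lambda\E z_M$. Because $z_m$ is nonincreasing,
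\[
\sum_{j\ge n+1}q(j)w_j=\lambda\,\E\big[z_M\mathbf{1}\{M\ge n\}\big]\le\lambda\,\E[z_M]\Pr(M\ge n)=\bar w\Pr(M\ge n).
\]
Subtracting $\bar w\Pr(M\ge n+1)$ from both sides gives $\lambda q(n)a_{n+1}\le\bar w q(n)$. Hence $\lambda a_{n+1}\le\bar w$, and \eqref{recursion} gives $na_n\le w_n$.

For the last claim, use the Poisson identity $\E[Mf(M)]=\lambda\E f(M+1)$ with the bounded function $f(m)=a_{m+k}$. Together with \eqref{recursion}, it gives
\[
k\,\E a_{M+k}=\E\big[(M+k)a_{M+k}-\lambda a_{M+k+1}\big]=\E w_{M+k}-\bar w.\qedhere
\]
\end{proof}

We now define the auction. Given a profile $b$ of $n\ge1$ bids, let
\[
h(T)=\E\,W\big(b_T+\xi_{n-|T|}\big)\qquad\text{for }T\subseteq\{1,\dots,n\}.
\]
Order the bids uniformly at random, and let $T_i$ be the set of bids that precede $i$. Let $\phi_i$ be the average of $h(T_i\cup\{i\})-h(T_i)$ over orders. The rebate is $r_i=\phi_i+a_n$.

For each order the increments of $h$ telescope, so
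\begin{equation}\label{sumphi}
\sum_{i=1}^n\phi_i=W(b)-w_n .
\end{equation}
Revenue is therefore $W(b)-\sum_ir_i=w_n-na_n$. It depends only on $n$ and is nonnegative by Lemma~\ref{L1}. With no bids, revenue is zero.

For $i\notin T$, the difference $h(T\cup\{i\})-h(T)$ is the expected contribution of $b_i$ to $b_T+\xi_{n-|T|-1}$, less the expected contribution of a fresh draw from $F$ to the same profile. It is thus at least $-w_1$. Hence $r_i\ge-w_1$, which is the stated bound on losses.

It remains to verify ring-proofness. Let a profile $b$ of $k\ge1$ bids be submitted, and condition on $M=m$. Consider an outsider $j$, and fix the order and all bids other than hers. Her valuation is an independent draw from $F$, so the expectation of $h(T_j\cup\{j\})$ over her valuation equals $h(T_j)$. Hence $\E[\phi_j\mid M=m]=0$. Applying \eqref{sumphi} to the profile $b+\eta$ gives
\[
\E\Big[\sum_{i\le k}\phi_i\;\Big|\;M=m\Big]=\E\,W(b+\xi_m)-w_{m+k}.
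\]
Averaging over $m$ and using Lemma~\ref{L1},
\[
R(b)=\E\,W(b+\eta)-\E w_{M+k}+k\,\E a_{M+k}=\E\,W(b+\eta)-\bar w=U(b).
\]
Proposition~\ref{P1} completes the proof. \qed

\section{Proof of Theorem \ref{T3}}\label{AT3}

Let $G=\{1,2\}$. For $j=1,2$, the valuation $\ell_j$ equals $2$ on bundles that contain good $j$ and $0$ on other bundles. The valuation $g$ equals $3$ on $G$ and $0$ on other bundles. Let $\varepsilon=1/50$ and $\lambda=3+2\varepsilon$. Let $F$ assign probabilities $\varepsilon/\lambda$, $\varepsilon/\lambda$, and $3/\lambda$ to $\ell_1$, $\ell_2$, and $g$. The numbers $N_1$, $N_2$, and $N_g$ of rivals with these valuations are then independent Poisson variables with means $\varepsilon$, $\varepsilon$, and $3$. Write $\gamma=\Pr(N_g=0)=e^{-3}<1/20$, and note that $\Pr(N_j\ge1)\le\varepsilon$ for $j=1,2$.

Suppose an efficient, false-name-proof auction satisfies $0\le p_i\le b_i(x_i)$. A zero bid pays nothing, so $u_0=0$. By Proposition~\ref{P1}, $\Pi(v,v)=U(v)$ for every $v$.

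Let $P(e)\in[0,2]$ be the expected payment of a bid $\ell_1$ when the other bids form the profile $e$. The equality $\Pi(\ell_1,\ell_1)=U(\ell_1)$ says that
\[
\E P(\eta)=\E\big[\ell_1(x_1(\ell_1+\eta))-D(\ell_1,\eta)\big].
\]
We bound the expression in brackets in four cases.
\begin{itemize}
\item If $N_g\ge1$ and $N_2=0$, both goods go to a bid $g$, and the expression is $0$.
\item If $N_g=0$ and $N_1=0$, the bid wins good 1 and contributes $2$, so the expression is $0$.
\item If $N_g\ge1$, $N_2\ge1$, and $N_1=0$, the bid wins good 1 and contributes $4-3=1$, so the expression is $1$. This case has probability at most $\varepsilon$.
\item Otherwise $N_1\ge1$, and either $N_g=0$ or $N_2\ge1$. This case has probability at most $\varepsilon(\gamma+\varepsilon)$, and the expression is at most $2$.
\end{itemize}
Hence $\E P(\eta)\le\varepsilon(1+2\gamma+2\varepsilon)$.

Since $P\ge0$ and $\Pr(N_2=1)=\varepsilon\Pr(N_2=0)$, independence and anonymity give
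\[
\E P(\eta)\ge\E\big[P(\eta)\mathbf{1}\{N_2=1\}\big]=\varepsilon\,\E\big[P(\ell_2+\eta)\mathbf{1}\{N_2=0\}\big].
\]
Using $P\le2$ on the event $N_2\ge1$, we conclude that
\[
\E P(\ell_2+\eta)\le1+2\gamma+4\varepsilon .
\]
The same argument gives the same bound for the expected payment of a bid $\ell_2$ against $\ell_1+\eta$.

Now let a bidder with valuation $g$ submit the two bids $\ell_1$ and $\ell_2$. She wins both goods whenever $N_1=N_2=0$, which has probability at least $1-2\varepsilon$. Her expected payoff is therefore at least
\[
3(1-2\varepsilon)-2(1+2\gamma+4\varepsilon)=1-14\varepsilon-4\gamma>\tfrac12 .
\]
Her contribution is zero whenever $N_g\ge1$, so her truthful payoff is $U(g)\le3\gamma<\frac{3}{20}$. This contradicts false-name-proofness. \qed

\section{Proof of Theorem \ref{T4}}\label{AT4}

\paragraph{Statement 1:}
Let $m_0$ be the smallest integer with $q(m_0)>0$. Set $r_i=U(b_i)/q(m_0)$ if exactly $m_0+1$ bids are submitted, and $r_i=0$ otherwise. Rebates are nonnegative, and $R(v)=U(v)$ for every single bid $v$. If a bidder submits a profile $b$ of two or more bids, then the total number of bids is almost surely at least $m_0+2$. Hence $R(b)=0\le U(b)$, and Proposition~\ref{P1} applies.

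\paragraph{Statement 2:}
Fix an integer $L>6(K+1)$. Let $q$ be uniform on the $L$ even integers $2L,2L+2,\dots,4L-2$. Let $J$ be the set of odd integers from $2L-1$ to $4L+1$, and let
\[
\omega_j=2L+\frac{j+1}{2}\qquad\text{for }j\in J.
\]
On $J$, the sequence $\omega_j$ is increasing, while $\omega_j/j$ is decreasing and lies in $[1,2]$.

The set of goods is the product $G=\prod_{j\in J}\{1,\dots,j\}$. For $j\in J$ and $1\le i\le j$, let $B_{j,i}$ be the set of goods whose coordinate $j$ equals $i$. For fixed $j$ these bundles partition $G$, and any two bundles with different $j$ intersect. Let $v(X)$ be the largest $\omega_j/j$ such that $X$ contains some $B_{j,i}$, with $v(X)=0$ if there is none. Then $v\in V$ and $v(G)\le2$. Let $F$ be concentrated on $v$.

In any allocation among bidders with valuation $v$, those who obtain a positive value must obtain it from distinct bundles with the same $j$. The maximal surplus with $m$ such bidders is therefore
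\[
w_m=\max_{j\in J}\;\min\{m,j\}\,\frac{\omega_j}{j}.
\]
For $m\in J$, the two monotonicity properties give $w_m=\omega_m$. Now let $m$ be in the support of $q$. The indices $j<m$ yield at most $\omega_{m-1}$, which is attained. The indices $j>m$ yield at most
\[
\frac{m\,\omega_{m+1}}{m+1}=\omega_{m+1}-\frac{\omega_{m+1}}{m+1}\le\omega_{m+1}-1=\omega_{m-1}.
\]
Thus $w_m=\omega_{m-1}$, so $w_{m+1}-w_m=1$ and $w_{m+3}-w_m=2$. Let $c=(v,v,v)$, and consider a single bidder whose valuation is $v_c$. Since $W(v_c+\eta)=W(c+\eta)$, we have $U(v)=1$ and $U(v_c)=2$.

Take any efficient, false-name-proof auction. Let $\rho_n$ be the expected rebate of a bid when there are $n$ bids, all equal to $v$. By anonymity it is the same for each bid. Proposition~\ref{P1} gives
\[
\E\rho_{M+1}=\Pi(v,v)=1+u_0\qquad\text{and}\qquad\Pi(v_c,v_c)=2+u_0 .
\]
If the bidder with valuation $v_c$ submits the three bids $c$, her payoff is at least the sum of their rebates. Hence $3\,\E\rho_{M+3}\le2+u_0$. On the other hand,
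\[
\E\rho_{M+1}-\E\rho_{M+3}=\frac1L\sum_{t=0}^{L-1}\big(\rho_{2L+2t+1}-\rho_{2L+2t+3}\big)=\frac{\rho_{2L+1}-\rho_{4L+1}}{L}.
\]
Combining these relations with $u_0\ge0$ gives
\begin{equation}\label{gap}
\rho_{2L+1}-\rho_{4L+1}\ge\frac{L(1+2u_0)}{3}\ge\frac L3 .
\end{equation}

The expected payment of each of $n$ identical bids is $w_n/n-\rho_n$, and $w_n/n\in[0,2]$. By \eqref{gap}, the expected payments at $n=2L+1$ and $n=4L+1$ differ by at least $L/3-2$. One of them therefore has absolute value at least $L/6-1>K$.

Finally, ex post individual rationality and no deficit would imply $0\le\rho_n\le w_n/n\le2$ for every $n$. This contradicts \eqref{gap}, because $L>6$. \qed

\end{document}
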